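\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}_0^3}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SF}{\mathsf{SF}(\R)}
\newcommand{\WO}{\mathsf{WO}(\R)}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\IFP}{\mathsf{IFP}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\DDet}{\Delta_1^{\R}\text{-}\mathsf{Det}}
\newcommand{\SDet}{\Sigma_1^{\R}\text{-}\mathsf{Det}}
\newcommand{\BDet}{B(\Sigma_2^{\R})\text{-}\mathsf{Det}}
\newcommand{\Sep}{\Sigma^2_1\text{-}\mathsf{Sep}^{\R}}
\newcommand{\CA}{\Pi^2_1\text{-}\mathsf{CA}}
\newcommand{\Sat}{\mathrm{Sat}}

\title{The Strength of Determinacy and Separation in Higher Reverse Mathematics}
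\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact strength of the two strongest principles in Schweber's third-order analysis of $\ATR$. Open determinacy for games on the reals is equivalent, modulo a selection principle, to the existence of least fixed points of positive operators, and to the Cantor--Bendixson theorem. Separation for $\Sigma^2_1$ formulas is far stronger. Given dependent choice, it proves every $\Pi^2_2$ theorem of $\Pi^2_1$ comprehension, although it does not imply that scheme. The determinacy principle of matching strength is the one for Boolean combinations of $F_\sigma$ games, which we show to be equivalent to nested inflationary induction. The equivalences and the conservation theorem also hold for classes over G\"odel--Bernays set theory.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics sorts the theorems of countable mathematics into a few robust systems. Once third-order objects are admitted, one wants to know:
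\[\text{``Which theorems stay together when numbers are replaced by reals?''}\]
The two strongest classical systems are a good test. $\ATR$ is equivalent to clopen determinacy, to open determinacy, to $\Sigma^1_1$ separation \cite{Sim}, and to the existence of fixed points of positive arithmetical operators \cite{Avi}. The much stronger $\Pi^1_1\text{-}\mathsf{CA}_0$ is equivalent to the existence of \emph{least} fixed points, and to the Cantor--Bendixson theorem.

Schweber \cite{Sch}, building on Kohlenbach \cite{Koh}, lifted the first three of these statements by one type. Writing $\SF$ for a selection principle, he proved
\[\Sep+\SF\implies\SDet\implies\DDet.\]
He identified clopen determinacy $\DDet$ with a recursion principle, and showed that it does not imply open determinacy $\SDet$. The strength of the two upper principles was left open. In particular, he asked whether open determinacy implies separation, and what the second-order consequences of these principles are. Gitman and Hamkins \cite{GiH} met the same problem for class games, where they placed open determinacy between transfinite recursion and $\Pi^1_1$ comprehension.

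Later work has sharpened the separations. Hachtman \cite{Hac17,Hac19} found levels of $L$ in which clopen determinacy holds and open determinacy fails. Sato \cite{Sat20} separated the two in consistency strength, using a weakening of the axiom of inductive definition which he calls inductive dichotomy. He also showed that in these settings fixed points yield least fixed points \cite{Sat15}, and that separation, in its dual form of reduction, is strictly stronger than transfinite recursion \cite{Sat14,Sat15}.

We determine the strength of both principles. The statements below are defined in Sections 2 and 4. Briefly, $\E$ is Schweber's base theory $\RCA$ together with dependent choice and comprehension for formulas without third-order quantifiers. $\FP$ and $\LFP$ are the two fixed point axioms, and $\CB$ is the Cantor--Bendixson theorem.

\begin{thm}\label{A}
Over $\RCA$, $\SDet$ is equivalent to each of $\E+\SF+\FP$, $\E+\SF+\LFP$ and $\E+\SF+\CB$.
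\end{thm}

So open determinacy joins two theorems that classically belong to $\Pi^1_1\text{-}\mathsf{CA}_0$. Separation rises much further. Let $\BDet$ be determinacy for Boolean combinations of $F_\sigma$ games on the reals, and let $\IFP$ say that finitely nested inflationary inductions terminate.

\begin{thm}\label{B}
Over $\E$, $\BDet$ is equivalent to $\SF+\IFP$.
\end{thm}

\begin{thm}\label{C}
Over $\E$ we have $\CA\implies\Sep\implies\IFP$. Neither implication reverses, even if the reals are well-ordered. Nevertheless, the three theories prove the same $\Pi^2_2$ sentences. Moreover,
\[\E+\BDet,\qquad \RCA+\Sep+\SF,\qquad \E+\CA+\WO\]
prove the same sentences of second-order arithmetic, among them the consistency of $\SDet$.
\end{thm}

Thus the gap in consistency strength between separation and comprehension, which classically divides $\ATR$ from $\Pi^1_1\text{-}\mathsf{CA}_0$, disappears one type up. To our knowledge the reversal of open determinacy to $\LFP$, and Theorems \ref{B} and \ref{C}, are new. Over $\E+\SF$ the picture is as follows. Every downward arrow is strict, and the top three rows have the same second-order consequences.
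\[\begin{array}{c}
\CA\\ \Downarrow\\ \Sep\\ \Downarrow\\ \BDet\iff\IFP\\ \Downarrow\\
\SDet\iff\FP\iff\LFP\iff\CB\\ \Downarrow\\ \DDet
\end{array}\]

One mechanism drives the proofs. Suppose a relation compares the stages of an induction correctly wherever there are genuine stages, and behaves arbitrarily elsewhere. Classically such a relation may be a mere pseudohierarchy. At type 2, well-foundedness needs no third-order quantifier, so the genuine part can be cut out. This is the idea behind Sato's theorem on fixed points. We show that winning strategies and separating sets supply such relations, and that the construction can be nested.

Theorems \ref{B} and \ref{C} have relatives in second-order arithmetic. M\"ollerfeld \cite{Mol} and Heinatsch and M\"ollerfeld \cite{HM} matched $\Pi^1_2\text{-}\mathsf{CA}_0$ with the $\mu$-calculus and with Boolean combinations of $F_\sigma$ games on $\omega$; see also \cite{KM}. Lemma \ref{dispute} is a game counterpart of Kreutzer's theorem \cite{Kre} that least and inflationary fixed point logics are equally expressive. Our proofs do not use these results.

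Section 2 sets up the principles and the basic lemma. Sections 3, 4 and 5 prove the three theorems in order, and Section 6 transfers them to classes. We close with some questions.

\subsection{Background and Conventions}

For reverse mathematics see \cite{Sim}, for $\RCA$ see \cite{Sch}, and for inductive definitions see \cite{Mos}.

We write $\R$ for Baire space. Numbers, finite sequences of reals and $\omega$-sequences of reals are coded by reals. A \emph{set} is a set of reals. Its columns are $X_e=\{x:\langle e,x\rangle\in X\}$, and $X\oplus Y$ is the join of two sets. A formula is \emph{elementary} if it has no third-order quantifiers. It is $\Sigma^2_1$ if it has the form $\exists Y\varphi$, and $\Pi^2_2$ if it has the form $\forall X\exists Y\varphi$, with $\varphi$ elementary. Schemes allow parameters unless we say otherwise. In games, $\R^\omega$ carries the product of discrete topologies.

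\section{Hierarchies at type 2}

We first fix the base theory (2.1) and the principles (2.2). We then prove the lemma on which the reversals rest (2.3).

\subsection{The base theory}

\begin{defn}
$\E$ is $\RCA$ together with comprehension for elementary formulas and the axiom $\DC$: every nonempty tree on $\R$ without terminal nodes has a branch.
\end{defn}

In $\E$ a functional is interchangeable with its graph, so we take sets as the only third-order objects. So presented, $\E$ consists of elementary comprehension and finitely many axioms of the form $\forall X\varphi$ with $\varphi$ elementary. These are the axioms of $\mathsf{RCA}_0$, the statement that the numbers in any set form a real, and $\DC$. The theory permits elementary induction and real-valued elementary recursion on $\omega$. In particular, two strategies always produce a play.

A relation is \emph{well-founded} if it has no infinite descending sequence. This is an elementary property. By $\DC$ it justifies induction for elementary formulas.

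\subsection{The principles}

The first four principles come from \cite{Sch}.

\begin{defn}\
\begin{itemize}
\item $\SF$: if every column of $X$ is nonempty, there is $f\colon\R\to\R$ with $f(e)\in X_e$ for all $e$.
\item $\WO$: there is a well-ordering of $\R$.
\item $\SDet$: for every tree $T$ on $\R$, one player has a winning strategy in the game where Open and Closed alternately play reals, and Closed wins iff the play stays in $T$.
\item $\Sep$: if no real satisfies both of the $\Sigma^2_1$ formulas $\varphi_0,\varphi_1$, then some set contains every real satisfying $\varphi_0$ and none satisfying $\varphi_1$.
\item $\CA$: comprehension for $\Sigma^2_1$, equivalently $\Pi^2_1$, formulas.
\item $\FP$: if $\varphi(x,X)$ is elementary and positive in $X$, then $\Phi(X)=\{x:\varphi(x,X)\}$ has a fixed point.
\item $\LFP$: every such $\Phi$ has a fixed point contained in all \emph{$\Phi$-closed} sets, that is, in all $Y$ with $\Phi(Y)\subseteq Y$.
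\item $\CB$: every topological space, given by a set of points and a set whose columns form a base, has a largest dense-in-itself subset (its \emph{kernel}).
\end{itemize}
\end{defn}

Schweber states separation for real-indexed families of functionals. Coding parameters into the family gives the form above. Over $\E$, $\WO$ is a $\Sigma^2_1$ sentence and implies $\SF$. Given elementary comprehension, $\SF$ implies $\DC$. Since $\Sep$ implies elementary comprehension, $\RCA+\Sep+\SF$ proves $\E$.

\begin{fct}[{\cite[\S2.2]{Sch}}]\label{base}
Over $\RCA$, $\SDet$ implies $\DDet$, which implies $\SF$ and transfinite recursion for $\Sigma^1_1$ formulas with type-2 parameters. In particular, $\SDet$ proves $\E+\SF$.
\end{fct}

From now on we work in $\E$.

\subsection{Extracting a hierarchy}

An \emph{operator} $\Phi$ is a definable rule assigning to each set $X$ at most one set $\Phi(X)$. It need not be monotone.

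\begin{defn}
A \emph{$\Phi$-hierarchy} is a set $H$ with a prewellordering $\le_H$ such that
\[H_{\le b}=H_{<b}\cup\Phi(H_{<b})\qquad\text{for all }b\in H,\]
where $H_{\le b}$ and $H_{<b}$ are the weak and strict initial segments at $b$. Its \emph{levels} are the equivalence classes of $\le_H$. It is \emph{complete} if $\Phi(H)\subseteq H$.
\end{defn}

Writing $a\le_Hb$ or $a<_Hb$ always entails $a,b\in H$.

\begin{lem}\label{compare}
Of any two $\Phi$-hierarchies, one is an initial segment of the other. There is at most one complete $\Phi$-hierarchy.
\end{lem}

\begin{proof}
Suppose $H$ is not an initial segment of $K$. Let $b\in H$ be minimal such that $H_{\le b}$, with its ordering, is not an initial segment of $K$. Then $H_{<b}$ is one. If $K\ne H_{<b}$, take $d$ minimal in $K\setminus H_{<b}$. Then $K_{<d}=H_{<b}$, so $K_{\le d}=H_{\le b}$, contrary to the choice of $b$. Hence $K=H_{<b}$. Finally, a proper initial segment $H_{<b}$ is never complete, since $b\in\Phi(H_{<b})\setminus H_{<b}$.
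\end{proof}

Say that a relation $\lhd$ on $\R$ is \emph{correct for $\Phi$} if $\{a:a\lhd b\}=H_{<b}$ whenever $H$ is a $\Phi$-hierarchy and $b\in H$. Nothing is required when $b$ lies in no hierarchy.

\begin{lem}[Extraction]\label{extract}
Let $\Phi$ be total and $\lhd$ correct for $\Phi$. Suppose there is a set $Z$ with $Z_b=\Phi(\{a:a\lhd b\})$ for all $b$. Then a complete $\Phi$-hierarchy exists, and is defined from $\lhd$ and $Z$ by a fixed elementary formula.
\end{lem}

\begin{proof}
Write $a\sqsubseteq b$ if $a\lhd b$ or $a\in Z_b$, and put $H^b=\{a:a\sqsubseteq b\}$. Call $b$ \emph{sound} if $b\in H^b$, the relation $\sqsubseteq$ prewellorders $H^b$, and for every $c\in H^b$,
\[\{a:a\sqsubseteq c\}=H^b_{\le c}\quad\text{and}\quad\{a:a\lhd c\}=H^b_{<c}.\]
Soundness is elementary, so the sound reals form a set $K$.

If $b$ is sound, then $H^b$ is a hierarchy containing $b$. Conversely, if $b$ lies in a hierarchy $H$, then correctness gives $H^b=H_{\le b}$ and shows that $b$ is sound. So $K$ is the union of all hierarchies. By Lemma \ref{compare}, $\sqsubseteq$ is a total preorder on $K$, and $K_{\le b}=H^b$ for $b\in K$. Thus $K$ is a hierarchy. If $\Phi(K)\setminus K$ were nonempty, adding it as a top level would give a larger one. So $K$ is complete.
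\end{proof}

\section{Reversing open determinacy}

In this section we prove Theorem \ref{A}. By Fact \ref{base}, we may work in $\E+\SF$.

An \emph{arena} is a ternary relation $R$ on $\R$. Put
\[R(a,y)=\{z:(a,y,z)\in R\},\qquad \Phi_R(X)=\{a:\exists y\ R(a,y)\subseteq X\}.\]
Since $\Phi_R$ is monotone, its hierarchies satisfy $H_{\le b}=\Phi_R(H_{<b})$. By induction, they are contained in every $\Phi_R$-closed set. So a complete hierarchy is the least $\Phi_R$-closed set. We show that each principle in the theorem is equivalent to
\begin{equation}\tag{$*$}
\text{for every arena $R$ there is a complete $\Phi_R$-hierarchy.}
\end{equation}

We use the clauses of Moschovakis's stage comparison theorem \cite{Mos}, for two relations $\unlhd$ and $\lhd$:
\begin{align}
b\unlhd a&\implies\exists y\,\forall z\in R(b,y)\ (z\lhd a),\label{c1}\\
a\lhd b&\implies\forall y\,\exists z\in R(b,y)\ (a\unlhd z).\label{c2}
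\end{align}

\begin{lem}\label{sound}
Assume \eqref{c1} and \eqref{c2}, and let $c$ lie in a $\Phi_R$-hierarchy $H$. Then $a\lhd c$ implies $a<_Hc$, and $a\unlhd c$ implies $a\le_Hc$.
\end{lem}

\begin{proof}
Induct on $c$. Suppose $a\lhd c$, and choose $y$ with $R(c,y)\subseteq H_{<c}$. By \eqref{c2}, $a\unlhd z$ for some $z<_Hc$, so $a\le_Hz<_Hc$. Now suppose $a\unlhd c$. By \eqref{c1} and what we just proved, $R(a,y)\subseteq H_{<c}$ for some $y$. Hence $a\in\Phi_R(H_{<c})=H_{\le c}$.
\end{proof}

The reversal uses Schweber's device of letting one player choose a side. We apply it to a game with draws, and award the draws to the chooser.

\begin{lem}\label{race}
$\SDet$ implies $(*)$.
\end{lem}

\begin{proof}
Fix $R$. A \emph{race} is played with two tokens, each placed on a real. At the start of a round one token is \emph{active} and one player is the \emph{challenger}. Say the active token is on $b$. The challenger names a real $y$, and the opponent must move that token to some $z\in R(b,y)$. In the next round the opponent is the challenger and the other token is active.

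Consider the following game. Open places the two tokens and says which is active. Closed chooses who challenges first, and they race. Closed wins unless she is the first to make an illegal move. With dummy moves to restore alternation, this is an open game.

Open has no winning strategy. Such a strategy would give a starting position, and for each side of the race a strategy forcing the other side to make the first illegal move. Playing these against each other is absurd. So Closed has a winning strategy.

Consider the legal positions consistent with her strategy at which a round is about to start, with the active token on $b$ and the other on $a$. Put $b\unlhd a$ if there is such a position with Closed as challenger. Put $a\lhd b$ if there is one with Open as challenger. Following the strategy for one round gives \eqref{c1} and \eqref{c2}. Her initial choice shows that, for all $a$ and $b$, either $b\unlhd a$ or $a\lhd b$.

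Let $b$ lie in a hierarchy $H$. If $a\lhd b$, then $a<_Hb$ by Lemma \ref{sound}. If $a<_Hb$, the same lemma excludes $b\unlhd a$, so $a\lhd b$. Thus $\lhd$ is correct for $\Phi_R$, and Lemma \ref{extract} applies.
\end{proof}

\begin{lem}
$(*)$ implies $\SDet$.
\end{lem}

\begin{proof}
Given $T$, let $R(a,y)$ consist of the sequences $a^\smallfrown\langle y,z\rangle$ that lie in $T$. Let $H$ be the complete hierarchy. If $\langle\rangle\in H$, Open uses $\SF$ to play at each $a\in H$ some $y$ with $R(a,y)\subseteq H_{<a}$. A play staying in $T$ would then descend in $H$, so Open wins. If $\langle\rangle\notin H$, then by completeness Closed can always reply so as to stay in $T\setminus H$, and $\SF$ makes this a strategy.
\end{proof}

The next lemma is essentially Sato's \cite{Sat15}.

\begin{lem}
$\FP$ implies $(*)$.
\end{lem}

\begin{proof}
By $\FP$, take relations for which \eqref{c1} and \eqref{c2} are equivalences. Let $H$ be a hierarchy. We show by induction on $a\in H$ that $c\notin H_{<a}$ implies $a\unlhd c$, and that $c\notin H_{\le a}$ implies $a\lhd c$.

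For the first claim, choose $y$ with $R(a,y)\subseteq H_{<a}$. Each $z\in R(a,y)$ has $c\notin H_{\le z}$, so $z\lhd c$. Hence $a\unlhd c$. For the second, $c\notin\Phi_R(H_{<a})$, so every $R(c,y)$ contains some $z\notin H_{<a}$. The first claim gives $a\unlhd z$, and hence $a\lhd c$.

Together with Lemma \ref{sound}, this shows that $\lhd$ is correct. Apply Lemma \ref{extract}.
\end{proof}

\begin{lem}\label{normal}
If every $\Phi_R$ has a least closed set, then $\LFP$ holds.
\end{lem}

\begin{proof}
This is the usual normal form. Let $\varphi(x,X)$ define $\Phi$, with negations only on atoms not involving $X$. Consider pairs $a=(\chi,s)$, where $\chi$ is a subformula of $\varphi$ and $s$ assigns values to its variables. Define $R(a,y)$ as follows.
\begin{itemize}
\item If $\chi$ is existential or a disjunction, it contains just the instance or disjunct coded by $y$.
\item If $\chi$ is universal or a conjunction, it contains all instances or both conjuncts.
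\item If $\chi$ is $t\in X$, it contains just $\varphi$ with $x$ assigned the value of $t$.
\item If $\chi$ is any other literal, it is empty when $\chi$ is true and is $\{a\}$ otherwise.
\end{itemize}
For reals $a$ not coding such a pair, let $R(a,y)=\{a\}$.

Let $K$ be the least $\Phi_R$-closed set, and put $I=\{x:(\varphi,x)\in K\}$. By induction on subformulas, $K$ contains every pair that is true when $X=I$. So $I$ is $\Phi$-closed. If $Y$ is $\Phi$-closed, the pairs true when $X=Y$ form a $\Phi_R$-closed set, so $I\subseteq\Phi(Y)\subseteq Y$. Taking $Y=\Phi(I)$ shows that $I$ is a fixed point.
\end{proof}

Thus $(*)$ implies $\LFP$, which implies $\FP$. One equivalence remains.

\begin{lem}
$\LFP$ and $\CB$ are equivalent.
\end{lem}

\begin{proof}
Given a space, let $\Phi(Y)$ be the set of points $x$ having a basic neighbourhood $U$ with $U\setminus\{x\}\subseteq Y$. A set of points is dense in itself iff its complement is $\Phi$-closed. So $\LFP$ gives the kernel.

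Conversely, fix $R$. Call $K$ \emph{safe} if $R(a,y)$ meets $K$ for all $a\in K$ and all $y$. The safe sets are the complements of the $\Phi_R$-closed sets, so by Lemma \ref{normal} it suffices to find a largest one.

The points of our space are sequences $t=(a,g_1,\dots,g_n)$, with $n\ge0$. The \emph{label} $L(t)$ consists of $a$ and all values of the $g_i$. We require each $g_{i+1}$ to be a function on a finite subset of $L(a,g_1,\dots,g_i)\times\R$, with $g_{i+1}(b,y)\in R(b,y)$. For finite $d\subseteq L(t)\times\R$, let $U(t,d)$ consist of $t$ and all points equal to or extending some $t^\smallfrown g$ with $d\subseteq\mathrm{dom}(g)$. We have $U(t,d)\cap U(t,d')=U(t,d\cup d')$, and $U(t',\emptyset)\subseteq U(t,d)$ for every $t'\ne t$ in $U(t,d)$. So these sets form a base, and the $U(t,d)$ form a neighbourhood base at $t$.

Let $P$ be the kernel, and $K$ the union of the labels of its points. Suppose $t\in P$, $b\in L(t)$ and $y\in\R$. Then $U(t,\{(b,y)\})$ contains another point of $P$, whose label meets $R(b,y)$. So $K$ is safe. If $K'$ is safe, the points with labels inside $K'$ form a dense-in-itself set. It contains $(a)$ for every $a\in K'$, so $K'\subseteq K$.
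\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Determinacy beyond open games}

We define the two principles of Theorem \ref{B} in 4.1, and prove its two directions in 4.2 and 4.3.

\subsection{Jumps and parity games}

To nest inductions without using third-order quantifiers, we make each operator output its whole computation.

\begin{defn}
The \emph{jumps} are the operators generated as follows. Here $\varphi(x,X)$ is elementary, with no other free variables.
\begin{enumerate}
\item[(J1)] $X\mapsto\{x:\varphi(x,X)\}$ is a jump.
\item[(J2)] If $J$ and $K$ are jumps, so is $X\mapsto J(X)\oplus K(X\oplus J(X))$.
\item[(J3)] Let $J$ be a jump, and put $\Phi^X(Y)=\{x:\varphi(x,J(X\oplus Y))\}$. Then
\[X\mapsto{\le_H}\oplus Z\oplus J(X\oplus H)\]
is a jump, where $H$ is the complete $\Phi^X$-hierarchy, $Z_c=J(X\oplus H_{<c})$ for $c\in H$, and $Z_c=\emptyset$ otherwise.
\end{enumerate}
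$\IFP$ is the scheme asserting that each jump is total.
\end{defn}

By induction on jumps, ``$Y=J(X)$'' is an elementary formula, and by Lemma \ref{compare} it holds of at most one $Y$. An \emph{$\IFP$ operator} is one whose value at $X$ is elementary in $J(X)$ for some jump $J$. These operators are closed under join and composition. They are also closed under forming the complete hierarchy of an $\IFP$ operator, while recording the values of other $\IFP$ operators at each stage.

A set $A$ of finite sequences codes the $G_\delta$ set of plays having infinitely many initial segments in $A$. The scheme $\BDet$ asserts, for each standard $n$, the determinacy of all games whose payoff is a Boolean combination of $n$ such sets.

It is convenient to use \emph{parity games} instead. Such a game has a set of positions, each belonging to player $0$ or $1$, a move relation, and a bounded assignment of natural numbers, called priorities, to positions. A player who cannot move loses. An infinite play is won by player $i$ if the largest priority seen infinitely often has the parity of $i$. The \emph{dual} game exchanges the players and adds $1$ to all priorities.

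$\BDet$ is equivalent to the determinacy, from each position, of parity games with a standard bound on priorities. A parity condition is plainly a Boolean combination of $G_\delta$ conditions. For the converse we use the latest appearance record \cite{GuH}. Given $A_1,\dots,A_n$, keep their indices in a list, and at each node move to the front those $i$ for which the node is in $A_i$. Let $h$ be the deepest place from which an index was moved, or $0$ if none was. Give the node priority $2h+k$, where $k$ is the player who wins if exactly the first $h$ indices recur infinitely often. This parity condition has the original payoff.

\subsection{Solving games by induction}

A \emph{solution} of a parity game without dead ends is a partition $W_0,W_1$ of the positions, together with a set $Q$ of moves, such that for each $i$:
\begin{itemize}
\item each position in $W_i$ has a $Q$-move, and all its $Q$-moves lead into $W_i$;
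\item $Q$ contains all moves from positions in $W_i$ that belong to player $1-i$;
\item player $i$ wins every infinite $Q$-path in $W_i$.
\end{itemize}
The following is Zielonka's argument \cite{Zie}, arranged as a nested induction.

\begin{lem}\label{solve}
For each $n$ there is an $\IFP$ operator which, provably in $\E+\IFP$, solves every parity game without dead ends and with priorities at most $n$.
\end{lem}

\begin{proof}
For $n=0$, let $W_0$ contain all positions and $Q$ all moves. Let $n>0$, let $i$ be its parity, and put $j=1-i$. Write $U$ for the set of positions. Say that player $k$ \emph{draws} a position into $Y$ if either it belongs to $k$ and has a move into $Y$, or it belongs to $1-k$ and all its moves lead into $Y$. Define an $\IFP$ operator $\Phi$ by cases.

\emph{Case 1: $j$ draws into $Y$ some position outside $Y$.} Let $\Phi(Y)$ be the set of all such positions.

\emph{Case 2: otherwise.} The game restricted to $U\setminus Y$ has no dead ends. In that game, let $A$ be the complete hierarchy of the operator sending $B$ to the set of positions which have priority $n$ or which $i$ draws into $B$. The game restricted to $U'=U\setminus(Y\cup A)$ has no dead ends and no priority $n$. Take its solution $(W'_0,W'_1,Q')$, and let $\Phi(Y)=W'_j$.

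Let $W_j$ be the complete $\Phi$-hierarchy, and put $W_i=U\setminus W_j$. On $W_j$, let $Q$ contain all moves of $i$. Let $j$ move to lower levels from levels added in Case 1, and follow $Q'$ on levels added in Case 2. From a Case 1 level, every $Q$-move descends. From a Case 2 level, $i$ cannot enter $A$, so each of his moves either descends or is a $Q'$-move. A $Q$-path therefore settles in one Case 2 level and follows $Q'$, so $j$ wins it.

At $Y=W_j$ we are in Case 2, with $W'_j=\emptyset$. In particular, $j$ cannot leave $W_i$. On $W_i$, let $Q$ contain all moves of $j$. Let $i$ follow $Q'$ on $U'$, make any move within $W_i$ at priority $n$, and move to lower levels of $A$ elsewhere in $A$. A $Q$-path meeting $A$ infinitely often sees priority $n$ infinitely often. Any other eventually follows $Q'$ in $W'_i$. Either way $i$ wins.
\end{proof}

Dead ends can be removed by adding two sinks, and $\SF$ turns a solution into winning strategies. So $\SF+\IFP$ implies $\BDet$.

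\subsection{The reversal}

Assume $\BDet$. Then $\SF$ holds, by the game in which one player names $e$ and the other must name an element of $X_e$. We show that every jump is computed by a game.

\begin{lem}\label{uniform}
For each parity game with a standard bound on priorities, there are a set $W$ and strategies for the two players which win from every position in $W$ and every position outside $W$, respectively.
\end{lem}

\begin{proof}
Let player $1$ name a position, and let player $0$ choose whether to play the game or its dual from there. A winning strategy for player $1$ would make that position a win for both players in the original game. So player $0$ has a winning strategy. Her choices define $W$, and her later moves give both strategies.
\end{proof}

\begin{defn}
A \emph{query game} $\mathcal G$ is a parity game, with a standard bound on priorities, defined by elementary formulas without parameters. It has an \emph{entry position} for each real $x$. Some of its terminal positions are \emph{queries}, each labelled by a real $z$ and a player called the \emph{claimant}. In the game $\mathcal G[X]$, the claimant wins at that query iff $z\in X$.

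The associated \emph{game operator} sends $X$ to the set of $x$ such that player $0$ wins $\mathcal G[X]$ from the entry for $x$.
\end{defn}

Game operators are total by Lemma \ref{uniform}. Playing $\mathcal G$ with player $k$ as \emph{verifier} means playing $\mathcal G$ if $k=0$, and its dual, with claimants exchanged, if $k=1$.

\begin{lem}\label{closure}
The game operators include those of \textup{(J1)} and are closed under join and composition. If $\Phi$ is one, so is its parallel form $X\mapsto Z$, where $Z_e=\Phi(X_e)$ for all $e$.
\end{lem}

\begin{proof}
For (J1) use the usual evaluation game for $\varphi$, with the literals involving $X$ as queries. For joins and parallel forms take disjoint unions, relabelling the queries. For a composition, play the outer game. On reaching a query $z$, continue in the inner game from the entry for $z$, with the claimant as verifier. Strategies from Lemma \ref{uniform} for the two games concatenate to winning strategies, since an infinite play has a tail in one of them.
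\end{proof}

The main step is to compare the stages of a non-monotone induction. The difficulty is that a dishonest player may try to move the argument to a real lying in no hierarchy. We prevent this by remembering all the reals mentioned so far, and always referring to the lowest of them.

\begin{lem}\label{dispute}
Let $X\oplus Y\mapsto\Phi^X(Y)$ be a game operator. Then some game operator sends each $X$ to a relation that is correct for $\Phi^X$.
\end{lem}

\begin{proof}
Let $\mathcal G$ define $\Phi$, and choose $m$ so that all priorities in $\mathcal G$ and its dual are below $2m$. A \emph{context} is a nonempty finite sequence $s$ of reals. The new game has a copy of $\mathcal G$ for each context and each choice of verifier. It also has \emph{disputes} $(s,z,j)$, in which player $j$ claims that $z$ appears strictly before every term of $s$. The rules are these.
\begin{itemize}
\item In a copy, queries about $X$ remain queries.
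\item In a copy with context $s$, a query whether $z\in Y$, with claimant $j$, leads to the dispute $(s,z,j)$.
\item At $(s,z,j)$, player $1-j$ picks a term $c$ of $s$. Play passes to the entry for $c$ in the copy with context $s^\smallfrown z$ and verifier $1-j$.
\end{itemize}
Disputes have priority $2m+1$ if $j=0$, and $2m$ if $j=1$. Put $a\lhd b$ if player $0$ wins from $(\langle b\rangle,a,0)$. This defines a game operator of $X$.

Let $H$ be a $\Phi^X$-hierarchy and $b\in H$. For a context $s$ beginning with $b$, put $Y_s=H_{<c}$, where $c$ is an $H$-least term among the terms of $s$ lying in $H$. Apply Lemma \ref{uniform} to the disjoint union of the games $\mathcal G[X\oplus Y_s]$. This gives winning strategies in all of them at once.

Let $i=0$ if $a<_Hb$, and $i=1$ otherwise. We describe a winning strategy for player $i$ from $(\langle b\rangle,a,0)$. It maintains two conditions:
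\begin{enumerate}
\item[(a)] at each dispute $(s,z,j)$, we have $j=i$ iff $z\in Y_s$;
\item[(b)] in a copy with context $s$, player $i$ follows a winning strategy for her role in $\mathcal G[X\oplus Y_s]$.
\end{enumerate}
Condition (a) holds initially. Condition (b) in a copy gives (a) at the next dispute. It remains to obtain (b) after a dispute satisfying (a).

Suppose $j=i$. Then $z\in Y_s$ and $Y_{s^\smallfrown z}=H_{<z}$. No term of $s$ lies in $H_{\le z}$, so none lies in $\Phi^X(H_{<z})$. Whichever term the opponent picks, he is the verifier in a game that he loses.

Suppose $j\ne i$. Then $z\notin Y_s$, so $Y_{s^\smallfrown z}=Y_s$. Player $i$ picks the first $H$-least term $c$ of $s$. Since $c\in\Phi^X(H_{<c})$, she wins the next copy as verifier.

A play with finitely many disputes is won by $i$, by (b). Along any play, $Y_s$ never grows, and it drops to a lower level of $H$ whenever $i$ is the claimant in a dispute. So this happens only finitely often. If there are infinitely many disputes, then eventually all of them have claimant $1-i$, and their priority makes $i$ the winner. Thus $a\lhd b$ iff $a<_Hb$.
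\end{proof}

\begin{cor}\label{jumpgame}
Each jump is total and is a game operator.
\end{cor}

\begin{proof}
Induct on jumps. Lemma \ref{closure} handles (J1) and (J2). In (J3), $\Phi^X(Y)$ is a game operator of $X\oplus Y$, and Lemma \ref{dispute} gives a correct relation $\lhd$. By Lemma \ref{closure}, the set required in Lemma \ref{extract} is also a game operator of $X$. So the complete hierarchy $H$ exists and is a game operator of $X$. By Lemma \ref{closure} again, so are the values of $J$ at its stages and at $H$.
\end{proof}

This completes the proof of Theorem \ref{B}.

\section{Separation versus comprehension}

We now prove Theorem \ref{C}. Clearly $\CA$ implies $\Sep$. We prove the other implication and the conservation results in 5.1, and the two non-implications in 5.2.

\subsection{Conservation}

\begin{lem}\label{sepifp}
$\E+\Sep$ proves $\IFP$.
\end{lem}

\begin{proof}
Induct on jumps; only (J3) needs an argument. Assume $J$ is total. For any set $V$, the two statements
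\[\exists Y\,(Y=J(V_e)\wedge x\in Y),\qquad\exists Y\,(Y=J(V_e)\wedge x\notin Y)\]
are complementary $\Sigma^2_1$ properties of $\langle e,x\rangle$. Separating them gives a set $Z$ with $Z_e=J(V_e)$ for all $e$. So $J$ can be applied in parallel. In particular, ``$H$ is a $\Phi^X$-hierarchy'' is $\Sigma^2_1$, since it can be verified from a list of the values $J(X\oplus H_{<c})$.

Consider these $\Sigma^2_1$ properties of a pair $(a,b)$:
\begin{enumerate}
\item[(i)] some $\Phi^X$-hierarchy contains $a$ but not $b$;
\item[(ii)] some $\Phi^X$-hierarchy $H$ contains $b$, and $a\notin H_{<b}$.
\end{enumerate}
They are incompatible by Lemma \ref{compare}. Let $\lhd$ contain the pairs satisfying (i) and none satisfying (ii).

Suppose $b$ lies in a hierarchy $H$. If $a<_Hb$, then $H_{<b}$ witnesses (i). Otherwise $H$ witnesses (ii). So $\lhd$ is correct. Lemma \ref{extract} gives the complete hierarchy, and a parallel application of $J$ gives the rest of the jump.
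\end{proof}

Next we use $\IFP$ to build finite approximations to a model of $\CA$. View a set $M$ as the \emph{family} of its columns. Write $X\in^*M$ if $X$ is a column of $M$, and $M\subseteq^*N$ for inclusion of families.

Fix an elementary formula $\psi(x,X_1,\dots,X_k,Y)$ with no other free variables. Write $M\preccurlyeq N$ if $M\subseteq^*N$ and, for all $x$ and all $\vec X\in^*M$,
\[\exists Y\in^*N\ \psi(x,\vec X,Y)\implies\exists Y\in^*M\ \psi(x,\vec X,Y).\]
This relation is elementary and transitive. Let $D(M)$ be the family consisting of the members of $M$ and the sets
\[\{u:\exists Y\in^*M\ \psi(\langle p,u\rangle,\vec X,Y)\}\qquad(p\in\R,\ \vec X\in^*M).\]
The operator $D$ is elementary. An \emph{$n$-chain over $P$} is a sequence $M^1\preccurlyeq\dots\preccurlyeq M^n$ with $P\subseteq^*M^1$ and $D(M^i)\subseteq^*M^{i+1}$ for $i<n$.

\begin{lem}\label{chain}
For each $n\ge1$ there is an $\IFP$ operator $C_n$ such that $\E+\IFP$ proves that $C_n(P)$ is an $n$-chain over $P$, for every $P$.
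\end{lem}

\begin{proof}
Put $C_1(P)=P$, and suppose $C_n$ is given. The idea is to enlarge $P$ until an $n$-chain above it supplies no new witnesses. The process terminates because each enlargement is named by the real that requested it, and no request is served twice.

A \emph{request} is a tuple $r=\langle x,e_1,\dots,e_k\rangle$. It is \emph{served} in a set $S$ if $\langle0,r\rangle\in S$. The \emph{active indices} of $S$ are all pairs $\langle0,d\rangle$, and the triples $\langle1,r,d\rangle$ with $r$ served. Define a family $F(S)$ on the active indices by
\[F(S)_{\langle0,d\rangle}=P_d,\qquad F(S)_{\langle1,r,d\rangle}=\{u:\langle1,r,d,u\rangle\in S\}.\]
Let all other columns equal a fixed column of $P$. Then every member of $F(S)$ has an active index. Let $N(S)$ be the last term of $C_n(D(F(S)))$.

Say that $r$ \emph{needs attention} at $S$ if it is not served, each $e_i$ is active, and
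\[\exists Y\in^*N(S)\ \psi\bigl(x,F(S)_{e_1},\dots,F(S)_{e_k},Y\bigr).\]
Let $\Phi(S)$ consist of $\langle0,r\rangle$ and all $\langle1,r,d,u\rangle$ with $u\in N(S)_d$, for every $r$ needing attention at $S$. This is an $\IFP$ operator of $P\oplus S$. Let $H$ be its complete hierarchy.

A tuple $\langle1,r,d,u\rangle$ can enter $H$ only at the level of $\langle0,r\rangle$. This has two consequences. An index active at some stage $H_{<c}$ names the same set in $F(H_{<c})$ as in $F(H)$. And if $c=\langle0,r\rangle\in H$, then $N(H_{<c})\subseteq^*F(H)$.

We claim that $F(H)\preccurlyeq N(H)$. Inclusion is clear. Suppose $\psi(x,\vec X,Y)$ holds, with $\vec X\in^*F(H)$ and $Y\in^*N(H)$. Choose active indices $\vec e$ for $\vec X$, and put $r=\langle x,\vec e\,\rangle$. As $H$ is complete, $r$ does not need attention at $H$. So $r$ is served, and it needed attention at $H_{<c}$, where $c=\langle0,r\rangle$. At that stage $\vec e$ already named $\vec X$. Hence a witness lies in $N(H_{<c})$, and so in $F(H)$.

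It follows that $F(H)\preccurlyeq M$ for every term $M$ of $C_n(D(F(H)))$. Let $C_{n+1}(P)$ be that chain with $F(H)$ placed in front.
\end{proof}

\begin{thm}\label{conserve}
Every $\Pi^2_2$ theorem of $\E+\CA$ is a theorem of $\E+\IFP$, and hence of $\E+\Sep$. The same holds with $\WO$ added to all three theories.
\end{thm}

\begin{proof}
Suppose $\E+\CA$ proves $\forall X\exists Y\chi(X,Y)$, with $\chi$ elementary. The proof uses finitely many instances of comprehension, elementary or $\Sigma^2_1$. Letting a real parameter select among them, we can find one $\psi$ such that they all follow from
\begin{equation}\label{inst}
\forall p\,\forall\vec X\,\exists Z\,\forall u\ \bigl(u\in Z\iff\exists Y\,\psi(\langle p,u\rangle,\vec X,Y)\bigr).
\end{equation}

Suppose $\E+\IFP+\forall Y\neg\chi(A,Y)$ is consistent, where $A$ is a new constant. By Lemma \ref{chain} and compactness, it has a model with families $M^1,M^2,\dots$, indexed by the standard integers, such that
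\[A\in^*M^1,\qquad M^i\preccurlyeq M^{i+1},\qquad D(M^i)\subseteq^*M^{i+1}.\]
Let $\mathcal N$ be the substructure with the same numbers and reals whose sets are the members of the $M^i$.

Elementary formulas are absolute to $\mathcal N$. So $\mathcal N$ satisfies $\forall Y\neg\chi(A,Y)$, and all axioms of $\E$ other than comprehension. If $\vec X\in^*M^i$, then $\psi(\langle p,u\rangle,\vec X,Y)$ has a witness in $\mathcal N$ iff it has one in $M^i$. The set required by \eqref{inst} therefore belongs to $D(M^i)$, and so to $\mathcal N$. Thus $\mathcal N$ satisfies every axiom used in the proof but not its conclusion, a contradiction.

For the last assertion, note that if $\pi$ is $\Pi^2_2$, then so is $\WO\to\pi$.
\end{proof}

For second-order sentences, the well-ordering can be removed.

\begin{cor}\label{second}
All theories between $\E+\IFP$ and $\E+\CA+\WO$ prove the same sentences of second-order arithmetic. These theories include $\E+\BDet$ and $\RCA+\Sep+\SF$.
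\end{cor}

\begin{proof}
By Theorem \ref{conserve}, it suffices to extend any countable model of $\E+\CA$ to one that also satisfies $\WO$, keeping the numbers and reals. We use the standard forcing. Conditions are reals coding a well-ordering of a countable set of reals, ordered by end-extension. Let $G$ be a filter meeting every dense set in the model. Each set $\dot X$ of the model names the set $\{x:\exists p\in G\ \langle p,x\rangle\in\dot X\}$, and these are the sets of the extension.

By the usual induction, forcing for an elementary formula is elementary in the names, and the truth lemma holds. For elementary $\varphi$, the name
\[\{\langle p,x\rangle:\exists\dot Y\ p\Vdash\varphi(x,\dot X,\dot Y)\}\]
exists by $\CA$. It gives $\Sigma^2_1$ comprehension in the extension.

Every descending $\omega$-sequence of conditions has a lower bound. So, by $\DC$, densely many conditions decide all the numerical members of a given name. Likewise, below a condition forcing that a nonempty tree has no terminal nodes, densely many conditions force a specific real to be a branch. Hence the extension satisfies $\E$. Finally, by density any countable set of reals lies in a single condition in $G$. So the union of $G$ well-orders $\R$.
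\end{proof}

\begin{cor}\label{con}
These theories prove the consistency of $\RCA+\SDet+\WO$.
\end{cor}

\begin{proof}
By Corollary \ref{second}, we may argue in $\E+\IFP+\WO$. Let $\Sat(Y)$ be the satisfaction relation for the numbers and reals with a predicate for $Y$. It is obtained by an elementary induction on formulas. Let $Y'$ be the join of $Y$, $\Sat(Y)$, and the complete hierarchy for the disjoint union of all arenas definable from $Y$ and real parameters. Then $Y\mapsto Y'$ is an $\IFP$ operator.

Start with a well-ordering $Y$ of $\R$. One more induction, appending a term at each stage, produces the sequence $Y,Y',Y'',\dots$. The sets definable from its terms form a family satisfying $\E+\WO+(*)$, and hence $\SDet$. The satisfaction relation of this model exists, so its theory is consistent.
\end{proof}

\subsection{Two non-implications}

Here we argue in $\mathsf{ZFC}$. The first model shows that even $\BDet$ does not imply separation.

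\begin{thm}
$\E+\IFP+\WO$ does not prove $\Sep$.
\end{thm}

\begin{proof}
Let $X^0$ be a well-ordering of $\R$, and put $X^{n+1}=X^n\oplus\Sat(X^n)\oplus W^n$. Here $W^n$ is the set of positions won by player $0$ in the disjoint union of all parity games with priorities at most $n$ definable from $X^n$ and real parameters. Let $\mathcal I$ be the $\omega$-model containing all reals, whose sets are those elementarily definable from some $X^n$ and real parameters.

Corollary \ref{jumpgame} holds in the full third-order structure, so $\mathcal I$ is closed under all jumps. Since jumps have elementary graphs, $\mathcal I\models\E+\IFP+\WO$. By Lemma \ref{solve}, $\mathcal I$ contains winning strategies for both players certifying each $W^n$.

It is elementary, uniformly in $n$, that a set codes $X^0,\dots,X^n$ together with such strategies. So both ``$x\in X^n$'' and its negation are $\Sigma^2_1$ over $\mathcal I$. If $\Sep$ held, then $\{\langle n,x\rangle:x\in X^n\}$ would be definable from some $X^m$. Then $\Sat(X^m)$ would be definable from $X^m$, contradicting Tarski's theorem.
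\end{proof}

The second model is built by forcing. We hide a set $Z\subseteq\omega$ in the pattern of stationary sets that have been destroyed. We choose $Z$ so that any two disjoint $\Sigma^2_1$ sets remain disjoint when all but finitely many of the stationary sets are destroyed.

\begin{thm}
$\E+\Sep+\WO$ does not prove $\CA$. It does not even prove that each $\Sigma^2_1$ property of natural numbers defines a real.
\end{thm}

\begin{proof}
Let $V$ be a countable transitive model of enough of $\mathsf{ZFC}$, such as the collapse of a countable elementary submodel of $H(\beth_\omega^+)$. In $V$, fix pairwise disjoint stationary sets $S_n$ of countable limit ordinals. Let $\mathbb Q_n$ consist of the closed bounded subsets of $\omega_1$ disjoint from $S_n$, ordered by end-extension \cite{BHK}. For finite $F\subseteq\omega$, put $\mathbb Q_F=\prod_{n\in F}\mathbb Q_n$. We need two standard facts.

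First, if $m\notin F$, then $\mathbb Q_F$ adds no reals and preserves the stationarity of $S_m$. Given a condition and names for a real and a club, take a countable elementary submodel $N$ containing them, with $\delta=N\cap\omega_1\in S_m$. Take the union of an $N$-generic sequence below the condition, and add $\delta$ to each coordinate. The result is a condition which decides the real and forces $\delta$ into the club.

Second, over $V$ or any extension with the same reals, the trivial condition of $\mathbb Q_F$ decides every statement with ground model parameters. Indeed, any two conditions have extensions with the same maxima in each coordinate. Exchanging initial segments is an isomorphism between the cones below these, and corresponding generics generate the same extension.

Let $\langle C_n:n\in\omega\rangle$ be generic for the finite-support product of the $\mathbb Q_n$, and write $V_F=V[\langle C_n:n\in F\rangle]$ for finite $F$. We use only these finite extensions, all of which have the reals of $V$. For $Z\subseteq\omega$, let $\mathcal M_Z$ be the $\omega$-model with those reals whose sets are the sets of reals lying in some $V_F$ with $F\subseteq Z$. Then $\mathcal M_Z\models\E+\WO$. A $\Sigma^2_1$ statement persists from $V_F$ to larger finite extensions. It holds in $\mathcal M_Z$ iff it holds in some $V_F$ with $F\subseteq Z$.

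We build $Z$ by finite initial segments, making it differ from each of the countably many subsets of $\omega$ in $V$. We also treat each of the countably many triples $(\varphi_0,\varphi_1,F_0)$, where $\varphi_0(x),\varphi_1(x)$ are $\Sigma^2_1$ with parameters in $V_{F_0}$. To treat a triple, first decide $Z$ below some $\ell$ with $F_0\subseteq\ell$, and put $F=Z\cap\ell$. If $F_0\not\subseteq F$, do nothing more. Otherwise, ask whether
\begin{equation}\label{meet}
V_{F\cup F'}\models\exists x\,(\varphi_0(x)\wedge\varphi_1(x))\quad\text{for some finite }F'\subseteq\omega\setminus\ell.
\end{equation}
If so, put such an $F'$ into $Z$.

Suppose $\varphi_0$ and $\varphi_1$ define disjoint sets in $\mathcal M_Z$, with parameters in $V_{F_0}$ for some $F_0\subseteq Z$. When this triple was treated, \eqref{meet} must have failed. With the $\ell$ and $F$ of that step, put
\[B=\{x:V_{F\cup F'}\models\varphi_0(x)\text{ for some finite }F'\subseteq\omega\setminus\ell\}.\]
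By the second fact, $B$ is definable in $V_F$ from the forcing relations of the $\mathbb Q_{F'}$. So $B\in\mathcal M_Z$. It contains every $x$ satisfying $\varphi_0$ in $\mathcal M_Z$. If some $x\in B$ satisfied $\varphi_1$ in $\mathcal M_Z$, the union of the two witnessing finite sets would give \eqref{meet}. Hence $\mathcal M_Z\models\Sep$.

Finally, represent a subset of $\omega_1$ by the set of reals coding its members. The statement ``some club is disjoint from $S_n$'' is then $\Sigma^2_1$, with a parameter from $V$ coding $\langle S_n:n\in\omega\rangle$. By the first fact, it holds in $\mathcal M_Z$ exactly when $n\in Z$. But $Z$ is not a real of $\mathcal M_Z$.
\end{proof}

Together with Lemma \ref{sepifp}, Theorem \ref{conserve} and Corollaries \ref{second} and \ref{con}, this completes the proof of Theorem \ref{C}.

\section{Reals versus classes}

Sections 2.3, 3 and 4, and Section 5.1 through Theorem \ref{conserve}, use only a few properties of the reals. They use that finite and countable sequences of reals are reals, together with elementary comprehension, $\DC$, and, where stated, $\SF$. All of these hold in G\"odel--Bernays set theory with global choice, $\mathsf{GBC}$, if we read ``set'' for ``real'' and ``class'' for ``set''.

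\begin{thm}
Over $\mathsf{GBC}$:
\begin{enumerate}
\item Open determinacy for class games is equivalent to each of $\FP$, $\LFP$ and $\CB$ for classes.
\item Determinacy for Boolean combinations of $F_\sigma$ class games is equivalent to $\IFP$ for classes.
\item This determinacy scheme, $\Sigma^1_1$ separation and $\Pi^1_1$ comprehension prove the same $\Pi^1_2$ sentences. In particular, they prove the same sentences of first-order set theory.
\end{enumerate}
\end{thm}

\begin{proof}
Repeat those arguments. In Theorem \ref{conserve}, global choice plays the role of $\WO$. The remaining axioms of $\mathsf{GBC}$, apart from comprehension, are universal in their class variables. So they pass to the substructure $\mathcal N$.
\end{proof}

Part (1) locates open class determinacy exactly within the interval found in \cite{GiH}.

\section{Conclusion}

At type 2, the theorems that characterize $\ATR$ and $\Pi^1_1\text{-}\mathsf{CA}_0$ regroup. Clopen determinacy stays with transfinite recursion. Open determinacy joins inductive definitions and the Cantor--Bendixson theorem. Separation reaches the strength of comprehension. Three questions suggest themselves.

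\subsection{}
We used $\DC$ to make well-foundedness elementary. Does Theorem \ref{conserve} hold for $\Sep$ and $\CA$ over $\RCA$ alone? Lemma \ref{extract} does not apply directly there, since a relation without descending sequences need not support induction.

\subsection{}
Our model of separation without comprehension relies on the absence of any set collecting infinitely many of the generic clubs. Does $\Sep$ imply $\CA$ in the presence of $\WO$ and the $\Sigma^2_1$ choice scheme for third-order objects?

\subsection{}
Theorem \ref{B} is an equivalence between schemes, and we have not tried to economize on priorities. Theorem \ref{A} is exact at the first level. It would be interesting to have an equally exact induction principle for each finite number of priorities, beginning with $F_\sigma$ games.

\end{document}
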